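# Fully nonlocal diffusion without kernel asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemppainen, Siljander and Zacher proved four main theorems on diffusion equations that are fractional in both time and space: a representation formula, convergence to the fundamental solutions, optimal $L^2$-decay of mild solutions, and $L^2$-decay of weak solutions. We give short proofs of all four, using Gaussian mixtures, scaling and one averaging inequality. No asymptotics of special functions are needed. One clause of the convergence theorem is stated in the arXiv version for too large a range of exponents. We prove it wherever it is true, give a counterexample elsewhere, and recover the whole range under an additional hypothesis.

## 1. Statements

Let $d\ge1$, $0<\alpha\le1$, $0<\beta\le2$ and $A=(-\Delta)^{\beta/2}$. We write $*$ for convolution in time and $\star$ for convolution in space, and put $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$. The functions $g_a(t)=t^{a-1}/\Gamma(a)$ satisfy $g_a*g_b=g_{a+b}$, and $g_0*$ denotes the identity. Constants $c,C>0$ may depend on the parameters and the data. The problem is

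$$\partial_t\,g_{1-\alpha}*(u-u_0)+Au=f,\qquad u(0)=u_0. \tag{1}$$

Its fundamental solutions are defined in [KSZ] by

$$Z(t,x)=\frac{H_1(z)}{\pi^{d/2}|x|^d},\qquad Y(t,x)=\frac{t^{\alpha-1}H_\alpha(z)}{\pi^{d/2}|x|^d},\qquad z=t^{-\alpha}|x/2|^\beta,$$

where $H_b$ is the Fox function

$$H_b(z)=\frac1{2\pi i}\int_{\operatorname{Re}s=-1/4}\frac{\Gamma(\frac{d+\beta s}2)\,\Gamma(-s)}{\Gamma(-\beta s/2)}\cdot\frac{\Gamma(1+s)}{\Gamma(b+\alpha s)}\,z^{-s}\,ds. \tag{2}$$

The *mild solution* is $u=u_{\rm init}+u_{\rm forc}$, where

$$u_{\rm init}(t)=Z(t)\star u_0,\qquad u_{\rm forc}(t)=\int_0^tY(t-s)\star f(s)\,ds.$$

As in [KSZ], classical solutions are defined for continuous $u_0$ and $f$. A function $u\in C([0,\infty)\times\mathbb R^d)$ is a *classical solution* if $Au(t)=\mathcal F^{-1}(|\xi|^\beta\hat u(t))$ is continuous for each $t>0$, the function $g_{1-\alpha}*u(\cdot,x)$ is $C^1$ on $(0,\infty)$ for each $x$, and (1) holds pointwise.

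**Theorem A (representation).** *Let $u_0$ and $f$ be continuous, with $u_0,\hat u_0\in L^1$. Suppose that $f(t)\in L^1$ and $|\hat f(t,\cdot)|\le h$ for all $t\ge0$, where $h\in L^1$. Then the mild solution is classical.*

This contains the first theorem of [KSZ], which assumes $(1+|\xi|^\beta)h\in L^1$.

For $1\le p\le\infty$ put

$$\theta_p=\frac d\beta\Big(1-\frac1p\Big),\qquad \kappa=\frac d{d+1-\beta}\in(0,\infty].$$

Then $p<\kappa$ is equivalent to $\theta_p+1/\beta<1$. We write $\|\cdot\|_{q,\infty}$ for the weak $L^q$ quasi-norm, with $L^{\infty,\infty}=L^\infty$.

**Theorem B (large-time behavior).** *Let $u_0\in L^1(\mathbb R^d)$ and $f\in L^1(\mathbb R_+\times\mathbb R^d)$. Put $M=\int u_0$ and $M_f=\iint f$.*

*(a) If $\theta_p<1$ or $\alpha=1$, then*
$$t^{\alpha\theta_p}\|u_{\rm init}(t)-MZ(t)\|_p\to0\qquad(t\to\infty).$$

*(b) If $|x|u_0\in L^1$, then for all $t>0$*
$$\|u_{\rm init}(t)-MZ(t)\|_p\le Ct^{-\alpha\theta_p-\alpha/\beta}\quad(1\le p<\kappa),$$
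$$\|u_{\rm init}(t)-MZ(t)\|_{\kappa,\infty}\le Ct^{-\alpha}.$$

*(c) Let $\theta_p<2$ or $\alpha=1$. Suppose that $\|f(t)\|_q=o(t^{-1-\alpha\theta_q})$ as $t\to\infty$, for some $q\in[1,p]$ with $\theta_p-\theta_q<1$. Then*
$$t^{1-\alpha+\alpha\theta_p}\|u_{\rm forc}(t)-M_fY(t)\|_p\to0\qquad(t\to\infty). \tag{3}$$
*In particular, (3) holds whenever $\theta_p<1$ and $\|f(t)\|_1=o(1/t)$.*

*(d) If $\theta_p\ge1$ and $\gamma>1$, there is $0\le\varphi\in L^1$ such that $f(t)=(1+t)^{-\gamma}\varphi$ gives $u_{\rm forc}(t)\notin L^p$ for every $t\ge1$.*

The second theorem of [KSZ] asserts (a) for $p<\kappa$, and (b). In the arXiv version it also asserts (3) whenever $\theta_p<2$ or $\alpha=1$, assuming only $\|f(t)\|_1\le C(1+t)^{-\gamma}$ with $\gamma>1$. By (c) and (d), this last assertion is true exactly when $\theta_p<1$. The original proof needs $(t-s)^{\alpha-1-\alpha\theta_p}$ to be integrable at $s=t$, which is the same condition.

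Finally, let $\beta<2$ and let $K$ be measurable, with $c\le K(x,y)|x-y|^{d+\beta}\le C$ almost everywhere. On $V=W^{\beta/2,2}(\mathbb R^d)$ define

$$\mathcal E(v,w)=\iint K(x,y)\,(v(x)-v(y))(w(x)-w(y))\,dx\,dy.$$

A *weak solution* in the sense of [KSZ] belongs to $L^2(0,T;V)$ for all $T$. Testing its equation with products $\chi(t)\psi(x)$ gives, for every $\psi\in V$,

$$\big\langle g_{1-\alpha}*(u-u_0)(t),\psi\big\rangle+\int_0^t\mathcal E(u(s),\psi)\,ds=0\quad\text{for a.e. }t. \tag{4}$$

These are the only properties we use. The proof shows that $u$ has a representative in $C([0,\infty);L^2)$, and our estimates refer to it.

**Theorem C ($L^2$-decay).** *Let $u_0\in L^1\cap L^2$, $f=0$ and $\delta=d/(2\beta)$.*

*(a) The mild solution and every weak solution satisfy*
$$\|u(t)\|_2\le C\begin{cases}(1+t)^{-\alpha\min\{1,\delta\}},&\delta\ne1,\\ (1+t)^{-\alpha}\log(2+t),&\delta=1.\end{cases}$$

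*(b) If $\delta=1$, the mild solution satisfies $\|u(t)\|_{2,\infty}\le Ct^{-\alpha}$.*

*(c) If $\alpha<1$ and $\int u_0\ne0$, the mild solution satisfies $\|u(t)\|_2\ge ct^{-\alpha\min\{1,\delta\}}$ for $t\ge1$.*

This contains the third and fourth theorems of [KSZ]. The fourth assumes in addition that $[u(t)]_{W^{\beta/2,1}}$ is locally integrable in time, and it gives the smaller exponent $\alpha\delta/(1+\delta)$. Theorem C shows that this exponent, whose optimality is left open there, is not optimal. A remark in [KSZ] extends their bound to time-dependent $K$. We do not treat that extension.

## 2. Previous work and what is new

The proofs in [KSZ] rest on residue expansions of Fox functions and on case-by-case pointwise bounds for $Z$, $Y$, $\nabla Z$, $\nabla Y$ and $\partial_tY$; see also Kim and Lim [KL]. They further use generalized Hankel transforms, a moment decomposition lemma, the Hardy–Littlewood–Sobolev theorem, and fractional energy and comparison principles.

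Cortázar, Quirós and Wolanski obtained the range $\theta_p<1$ of B(a) in [CQW1]. In [CQW2, CQW3] they gave a much finer description of the forced problem. They note that an $L^1$ bound on $f$ does not put $u(t)$ in $L^p$ when $\theta_p\ge1$, and they impose $L^q$ hypotheses with $\theta_p-\theta_q<1$. In [CQW3] they quote (3) in the correct range. Their proofs take the pointwise kernel bounds as input.

Subordination, which we use, is well known; see Bazhlekova [B], Baeumer and Meerschaert [BM], and Luchko [L] for the Mellin transform approach. Using its moments to transfer subcritical $L^p$ bounds is standard [GW]. Pozo and Vergara [PV] combine it with Fourier multiplier theory to obtain decay rates.

Chen, Kim, Kumagai and Wang [CKKW1, CKKW2] treat much more general time derivatives. They represent weak solutions by subordination and prove two-sided kernel estimates. Their theorem on strong solutions requires data in the domain of the generator, which Theorem A does not. The rate in C(a) can also be deduced from their kernel estimates, so we claim no priority for it. For a recent energy approach to optimal decay with rough coefficients, see Ignat [I].

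**What is new is the proof.** It makes three simplifications.

1. The averaging inequality (5) replaces the kernel asymptotics, including at the critical and weak-type endpoints. It also covers B(b) for $\beta\le1$, where $\kappa\le1$ and the weak Young inequality used in [KSZ] does not apply.
2. The representation formula is verified in integrated form, one frequency at a time. No singular kernel is differentiated.
3. The forcing term is handled by one split in time and dominated convergence. No derivative of $Y$ occurs.

Beyond textbook real and functional analysis, we use one fact, a consequence of Bernstein's theorem [F, Ch. XIII]: *for $0<a\le1$ there is a random variable $S_a>0$ with $\mathbb Ee^{-\lambda S_a}=e^{-\lambda^a}$ for all $\lambda\ge0$.* In particular $S_1=1$.

## 3. The kernels

**Lemma 1.** *Let $W_a=S_a^{-a}$. For every nonincreasing $\phi\ge0$ on $(0,\infty)$ and every $T>0$,*

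$$\mathbb E\,\phi(TW_a)\le\frac2T\int_0^T\phi(r)\,dr. \tag{5}$$

*Moreover,*

$$\mathbb EW_a^s=\frac{\Gamma(1+s)}{\Gamma(1+as)}\qquad(\operatorname{Re}s>-1). \tag{6}$$

*Proof.* The nonnegative variable $1-\exp(-r^{1/a}S_a)$ has mean $1-e^{-r}\le r$, and it exceeds $1/2$ when $W_a\le r$. Hence $\mathbb P(W_a\le r)\le2\min\{r,1\}$. This is (5) for indicators of intervals starting at $0$. Integrating over the superlevel sets of $\phi$ gives the general case.

For $\operatorname{Re}s>0$, Fubini's theorem gives
$$\Gamma(as)\,\mathbb ES_a^{-as}=\int_0^\infty\lambda^{as-1}e^{-\lambda^a}d\lambda=\frac{\Gamma(s)}a,$$
which is (6). By (5), $\mathbb EW_a^{-\theta}<\infty$ for $0\le\theta<1$, so (6) extends analytically to $\operatorname{Re}s>-1$. ∎

Take $W=W_\alpha$ and $S=S_{\beta/2}$ independent, and put

$$G_\tau(x)=(4\pi\tau)^{-d/2}e^{-|x|^2/4\tau},\qquad P_r=\mathbb E\,G_{r^{2/\beta}S}.$$

Then $P_r$ is a probability density with $\hat P_r=e^{-r|\xi|^\beta}$.

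**Lemma 2.** *For $x\neq0$,*

$$Z(t,x)=\mathbb E\,P_{t^\alpha W}(x),\qquad Y(t,x)=\alpha t^{\alpha-1}\,\mathbb E\big[W P_{t^\alpha W}(x)\big]. \tag{7}$$

*Proof.* By scaling we may take $t=1$. As a function of $z=|x/2|^\beta$, the quantity $\pi^{d/2}|x|^dG_\tau(x)$ equals $w^{d/2}e^{-w}$ with $w=z^{2/\beta}/\tau$. Its Mellin transform on $\operatorname{Re}s=-1/4$ is therefore $\frac\beta2\Gamma(\frac{d+\beta s}2)\tau^{\beta s/2}$.

Put $\tau=W^{2/\beta}S$ and take expectations, with weight $1$ or $\alpha W$. By (6),

$$\frac\beta2\,\mathbb ES^{\beta s/2}=\frac{\Gamma(-s)}{\Gamma(-\beta s/2)},\qquad \mathbb EW^s=\frac{\Gamma(1+s)}{\Gamma(1+\alpha s)},\qquad \alpha\,\mathbb EW^{1+s}=\frac{\Gamma(1+s)}{\Gamma(\alpha+\alpha s)}.$$

We obtain the gamma quotients in (2) for $b=1$ and $b=\alpha$. They decay exponentially on the line by Stirling's formula, and the right sides of (7) are continuous for $x\ne0$. Mellin inversion gives (7). ∎

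Fox functions will not appear again. We need three bounds on $P_r$:

$$\|P_r\|_p\le Cr^{-\theta_p},\qquad \|P_r(\cdot-y)-P_r\|_p\le C|y|\,r^{-\theta_p-1/\beta}, \tag{8}$$

$$\int|x|\,|P_r(x-y)-P_r(x)|\,dx\le C|y|. \tag{9}$$

For (8), average the identities $\|G_\tau\|_p=C\tau^{-\beta\theta_p/2}$ and $\|\nabla G_\tau\|_p=C\tau^{-(\beta\theta_p+1)/2}$. All negative moments of $S$ are finite by (6). For (9), put $F_\tau=|x|G_\tau$ and note that
$$|x|\,|G_\tau(x-y)-G_\tau(x)|\le|F_\tau(x-y)-F_\tau(x)|+|y|G_\tau(x-y).$$
Since $\|\nabla F_\tau\|_1$ is finite and independent of $\tau$, integrating and averaging gives (9).

Now (6)–(8) and Minkowski's inequality yield

$$\|Z(t)\|_p\le Ct^{-\alpha\theta_p}\quad(\theta_p<1),\qquad \|Y(t)\|_p\le Ct^{\alpha-1-\alpha\theta_p}\quad(\theta_p<2). \tag{10}$$

If $\alpha=1$, then $W=1$ and both bounds hold for all $p$. With $\ell=t^{\alpha/\beta}$ we also have

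$$Z(t\tau,\ell x)=\ell^{-d}Z(\tau,x),\qquad Y(t\tau,\ell x)=t^{\alpha-1}\ell^{-d}Y(\tau,x). \tag{11}$$

When $p=\infty$ is allowed in (10), the corresponding kernel lies in $C_0(\mathbb R^d)$ by dominated convergence. Translations and dilations act continuously on $C_0$ and on $L^p$ for $p<\infty$. Thus, in the ranges of (10),

$$(t,y)\mapsto Z(t,\cdot-y)\ \text{ and }\ (t,y)\mapsto Y(t,\cdot-y)\ \text{ are continuous into }L^p\text{ for }t>0. \tag{12}$$

The next lemma gives both weak-type endpoints.

**Lemma 3.** *Let $j\in\{0,1\}$ and $d+j>\beta$. Suppose that $D_r(x)$ is jointly measurable, with*
$$\||x|^jD_r\|_1\le C,\qquad\|D_r\|_\infty\le Cr^{-(d+j)/\beta}.$$
*Then $v=\mathbb ED_{t^\alpha W}$ satisfies $\|v\|_{q,\infty}\le Ct^{-\alpha}$, where $q=d/(d+j-\beta)$.*

*Proof.* For $\rho>0$ write $v=v_1+v_2$, where $v_1$ is the contribution of the event $t^\alpha W\le\rho^\beta$. Apply (5) to $\mathbf 1_{(0,\rho^\beta]}$ and to $\max\{r,\rho^\beta\}^{-(d+j)/\beta}$. This gives

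$$\||x|^jv_1\|_1\le Ct^{-\alpha}\rho^\beta,\qquad \|v_2\|_\infty\le C_0t^{-\alpha}\rho^{\beta-d-j}=:\mu.$$

By Chebyshev's inequality outside the ball $B_\rho$,
$$|\{|v|>2\mu\}|\le|B_\rho|+\frac{\||x|^jv_1\|_1}{\mu\rho^j}\le C\rho^d=C(t^{-\alpha}/\mu)^q.$$
As $\rho$ varies, $\mu$ takes every positive value. ∎

## 4. Proof of Theorem A

Write $\lambda=|\xi|^\beta$. By (7) and (6), the Fourier transforms of $Z(t)$ and $Y(t)$ are

$$\begin{aligned}e_\lambda(t)&=\mathbb Ee^{-\lambda t^\alpha W}=\sum_{n\ge0}(-\lambda)^ng_{\alpha n+1}(t),\\ k_\lambda(t)&=\alpha t^{\alpha-1}\mathbb E\big[We^{-\lambda t^\alpha W}\big]=\sum_{n\ge0}(-\lambda)^ng_{\alpha n+\alpha}(t).\end{aligned} \tag{13}$$

The expectations show that $0\le e_\lambda\le1$ and $0\le k_\lambda\le g_\alpha$, and (5) gives $\lambda e_\lambda(t)\le2t^{-\alpha}$. The series converge absolutely and show that

$$e_\lambda=1-\lambda g_\alpha*e_\lambda,\qquad k_\lambda=g_\alpha-\lambda g_\alpha*k_\lambda,\qquad \lambda\int_0^tk_\lambda=1-e_\lambda(t). \tag{14}$$

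Insert the Fourier inversion formulas for $u_0$ and $f(s)$ into the definition of $u$. Fubini's theorem gives, for every $(t,x)$,

$$u(t,x)=(2\pi)^{-d}\int e^{ix\cdot\xi}U(t,\xi)\,d\xi,\qquad U=e_\lambda\hat u_0+k_\lambda*\hat f.$$

For fixed $\xi$, the function $U$ is continuous in $t\ge0$ with $U(0)=\hat u_0$, because $k_\lambda$ is locally integrable and $\hat f(\cdot,\xi)$ is bounded. Furthermore,

$$|U|\le|\hat u_0|+g_{1+\alpha}(t)\,h,\qquad \lambda|U|\le2t^{-\alpha}|\hat u_0|+h. \tag{15}$$

By dominated convergence, $u$ is continuous on $[0,\infty)\times\mathbb R^d$ with $u(0)=u_0$, and $Au$ is continuous on $(0,\infty)\times\mathbb R^d$.

By (14), $U-\hat u_0=g_\alpha*(\hat f-\lambda U)$. Hence $g_{1-\alpha}*(U-\hat u_0)=1*(\hat f-\lambda U)$. Subtract the values at two times $0<t_1<t_2$ and invert the Fourier transform, which (15) permits:

$$\Big[g_{1-\alpha}*(u-u_0)(\cdot,x)\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}(f-Au)(s,x)\,ds.$$

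The integrand is continuous, so $g_{1-\alpha}*(u-u_0)$ is $C^1$ in $t>0$ and (1) holds pointwise. The term $g_{1-\alpha}*u_0=g_{2-\alpha}u_0$ is also $C^1$ in $t>0$. ∎

## 5. Proof of Theorem B

Put $v(t)=u_{\rm init}(t)-MZ(t)$ and $\ell=t^{\alpha/\beta}$, so that

$$v(t)=\int\big[Z(t,\cdot-y)-Z(t)\big]u_0(y)\,dy. \tag{16}$$

**(a)** We use the classical scaling argument for the heat equation. By (11),
$$t^{\alpha\theta_p}\|v(t)\|_p\le\int\|Z(1,\cdot-y/\ell)-Z(1)\|_p\,|u_0(y)|\,dy.$$
This tends to $0$ by (12) and dominated convergence.

**(b)** By (7), $v(t)=\mathbb ED_{t^\alpha W}$, where $D_r=\int[P_r(\cdot-y)-P_r]u_0(y)\,dy$. By (8) and (9),
$$\|D_r\|_p\le Cr^{-\theta_p-1/\beta}\quad(1\le p\le\infty),\qquad\||x|D_r\|_1\le C.$$
If $p<\kappa$, then $\theta_p+1/\beta<1$ and (5) gives the first estimate. If $\kappa<\infty$, Lemma 3 with $j=1$ gives the second.

The case $\kappa=\infty$ is $d=1$, $\beta=2$. Then $P_r=G_r$ and $|G_r'(x)|\le C|x|(r+x^2)^{-3/2}$. This majorant decreases in $r$, and its integral over $r>0$ is at most $2C$. By (5), $Z(t)$ is Lipschitz with constant $Ct^{-\alpha}$. Now (16) gives $\|v(t)\|_\infty\le Ct^{-\alpha}$.

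**(c)** Let $\sigma=1-\alpha+\alpha\theta_p$. Write $u_{\rm forc}(t)-M_fY(t)=I+J$, where

$$I=\int_0^\infty\!\!\int\big[\mathbf 1_{s<t/2}\,Y(t-s,\cdot-y)-Y(t)\big]f(s,y)\,dy\,ds,\qquad J=\int_{t/2}^tY(t-s)\star f(s)\,ds.$$

By (11),
$$t^\sigma\|I\|_p\le\int_0^\infty\!\!\int\big\|\mathbf 1_{s<t/2}\,Y(1-s/t,\cdot-y/\ell)-Y(1)\big\|_p\,|f(s,y)|\,dy\,ds.$$
The norm in the integrand is uniformly bounded by (10). It tends to $0$ for each $(s,y)$ by (12). Hence $t^\sigma\|I\|_p\to0$.

For $J$, define $m$ by $1+1/p=1/m+1/q$, so that $\theta_m=\theta_p-\theta_q<1$. Young's inequality and (10) give
$$\|J\|_p\le C\sup_{s\ge t/2}\|f(s)\|_q\int_0^{t/2}\tau^{\alpha-1-\alpha\theta_m}\,d\tau=o\big(t^{-1-\alpha\theta_q+\alpha-\alpha\theta_m}\big)=o(t^{-\sigma}).$$

**(d)** Let $Q=\int_0^1Y(s)\,ds\in L^1$. By (7), $Y(1,\cdot)$ is positive and radially decreasing, so $Y(1,x)\ge c$ for $|x|\le1$. By (11),
$$Q(x)\ge c\int_{|x|^{\beta/\alpha}}^1s^{\alpha-1-\alpha d/\beta}\,ds\qquad(|x|\le1).$$
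Near the origin this is at least $c|x|^{\beta-d}$ if $d>\beta$, and at least $c\log(1/|x|)$ if $d=\beta$. The condition $\theta_p\ge1$ means $d-\beta\ge d/p$, so $Q\notin L^p$.

By Fatou's lemma applied to an approximate identity, there are probability densities $\varphi_n$ with $\|Q\star\varphi_n\|_p\ge4^n$. Put $\varphi=\sum_{n\ge1}2^{-n}\varphi_n$. Then $Q\star\varphi\notin L^p$, while $u_{\rm forc}(t)\ge(1+t)^{-\gamma}Q\star\varphi$ for $t\ge1$. ∎

## 6. Proof of Theorem C

**(a)** For both kinds of solution we find a function $w$ with

$$u(t)=\mathbb E\,w(t^\alpha W),\qquad\|w(r)\|_2\le C(1+r)^{-\delta}. \tag{17}$$

Then (5) gives
$$\|u(t)\|_2\le Ct^{-\alpha}\int_0^{t^\alpha}(1+r)^{-\delta}\,dr,$$
which is the assertion. This also explains the critical dimension: the integral stays bounded exactly when $d>2\beta$.

For the mild solution take $w(r)=P_r\star u_0$. Then (17) follows from (7), (8) and Young's inequality.

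For a weak solution, Plancherel's theorem shows that $\mathcal E(v,v)$ is comparable to $\int|\xi|^\beta|\hat v|^2$. Thus $\mathcal E$ is a closed symmetric form and defines a self-adjoint operator $L\ge0$ on $L^2$. Take $w(r)=e^{-rL}u_0$.

*The identity in (17).* Let $\Pi_n=\mathbf 1_{[0,n]}(L)$, $L_n=L\Pi_n$ and $u_n=\Pi_nu$. Testing (4) on the range of $\Pi_n$ gives $g_{1-\alpha}*(u_n-\Pi_nu_0)=-1*L_nu_n$. Convolve with $g_\alpha$ and differentiate:
$$u_n=\Pi_nu_0-g_\alpha*L_nu_n.$$
Iterate this identity $j$ times. The remainder has norm at most $Cn^jg_{\alpha j+1}(T)$ in $L^2(0,T;L^2)$, which tends to $0$ as $j\to\infty$. By (13), for almost every $t$,
$$u_n(t)=\sum_{j\ge0}g_{\alpha j+1}(t)(-L_n)^j\Pi_nu_0=\Pi_n\,\mathbb E\,w(t^\alpha W).$$
Letting $n\to\infty$ gives the identity. Its right side is continuous in $t$ with values in $L^2$.

*The bound in (17).* This is Nash's argument [N]. Suppose $v+\tau Lv=b\in L^1\cap L^2$ with $\tau>0$. Test with $\eta=\max\{-1,\min\{mv,1\}\}\in V$. Since $\eta$ is a nondecreasing function of $v$, we have $\mathcal E(v,\eta)\ge0$, so $\int v\eta\le\|b\|_1$. Letting $m\to\infty$ gives $\|v\|_1\le\|b\|_1$. Since $(1+rL/n)^{-n}\to e^{-rL}$ strongly, Fatou's lemma gives $\|w(r)\|_1\le\|u_0\|_1$.

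Assume $u_0\ne0$ and put $y(r)=\|w(r)\|_2^2$. Splitting Plancherel's integral at $|\xi|=R$ gives
$$y\le CR^d\|u_0\|_1^2+CR^{-\beta}\mathcal E(w,w).$$
Choose $R$ so that the first term equals $y/2$. Then $y'=-2\mathcal E(w,w)\le-cy^{1+\beta/d}$. Integration yields $y(r)\le C(1+r)^{-d/\beta}$, which proves (17).

**(b)** Apply Lemma 3 with $j=0$ and $D_r=P_r\star u_0$. Its hypotheses follow from (8), and $d/(d-\beta)=2$.

**(c)** Here we follow [VZ] and [KSZ]. By (13), (14) and the monotonicity of $g_{1-\alpha}$,
$$\lambda e_\lambda(t)=\lambda(g_{1-\alpha}*k_\lambda)(t)\ge g_{1-\alpha}(t)\,(1-e_\lambda(t)).$$
Hence $e_\lambda(t)\ge(1+\Gamma(1-\alpha)\lambda t^\alpha)^{-1}$. Since $\hat u_0$ is continuous and $\hat u_0(0)\ne0$, we have $|\hat u_0|\ge c$ on some ball $B_{\rho_0}$. Plancherel's theorem gives
$$\|u(t)\|_2\ge\frac{c\,\rho^{d/2}}{1+\rho^\beta t^\alpha}\qquad(0<\rho\le\rho_0).$$
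For $t\ge1$, the choices $\rho=\rho_0$ and $\rho=\rho_0t^{-\alpha/\beta}$ give the lower bounds $ct^{-\alpha}$ and $ct^{-\alpha\delta}$. ∎
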